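\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}

\title[A time-dependent potential from a single measurement]{H\"older stable determination of a time-dependent scalar potential from a single boundary measurement in a quantum waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one Dirichlet datum for the Schr\"odinger equation in a cylindrical waveguide whose Neumann response, observed on a suitable bounded part of the boundary, determines a general time-dependent scalar potential with H\"older stability. For a strictly convex cross section, an arbitrarily small observation arc is enough for uniqueness.
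\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the problem and existing papers}
Let $\omega\subset\R^2$ be a bounded domain with $C^2$ boundary and let $T>0$. Points of the waveguide $\Omega=\R\times\omega$ are written $x=(x_1,x')$, and $\nu$ is the outward unit normal. We put $P=-i\partial_t-\Delta$ and study the initial-boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{
\begin{array}{ll}
(P+V(t,x))u=0 & \mbox{in } Q=(0,T)\times\Omega,\\
u(0,\cdot)=0 & \mbox{in } \Omega,\\
u=g & \mbox{on } \Sigma=(0,T)\times\partial\Omega,
\end{array}
\right.
\end{equation}
where $V$ may be complex valued. Solutions are sought in $Z=L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$. For a nonempty open set $S\subset\partial\omega$ we write
\[
Q'=(0,T)\times(0,1)\times\omega,\qquad \Sigma_S=(0,T)\times(0,1)\times S .
\]
Our aim is to recover $V$ in $Q'$ from $\partial_\nu u_{|\Sigma_S}$, for one datum $g$ chosen independently of $V$.

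Our starting point is the main theorem of Choulli, Kian and Soccorsi \cite{CKS}. They allow an arbitrary initial state $u_0$ in \eqref{ibvp}, and their data is the operator
\[
\Lambda_V:(g,u_0)\mapsto(\partial_\nu u_{|\Sigma},u(T,\cdot)).
\]
It acts from the space of traces of $H^2(0,T;H^2(\Omega))$, with the quotient norm, into $L^2(\Sigma)\times L^2(\Omega)$. They consider potentials in a bounded subset of $W^{2,\infty}(0,T;W^{2,\infty}(\Omega))$ which are $1$-periodic in $x_1$ and agree on $\Sigma$ and at $t=0,T$. When $\|\Lambda_{V_2}-\Lambda_{V_1}\|$ is small, they obtain
\begin{equation}\label{cks}
\|V_2-V_1\|_{L^2(Q')}\le C\,\big|\ln\|\Lambda_{V_2}-\Lambda_{V_1}\|\big|^{-2/5}.
\end{equation}

The other results known to us on general time-dependent Schr\"odinger potentials also use infinitely many measurements. Uniqueness from the Dirichlet-to-Neumann (DN) map is due to Eskin \cite{Es}, and Ben A\"icha \cite{Be} proved estimates of logarithmic type in the presence of a magnetic field. The best modulus of continuity is the H\"older one, reached in bounded domains by Kian and Soccorsi \cite{KS}. They estimate electric potentials of class $W^{4,\infty}$, along with magnetic ones, by the DN map on the whole boundary. Kian and Tetlow \cite{KT} extended this to simple manifolds. With Neumann data on an arbitrary part of the boundary, Bellassoued and Ben Fraj \cite{BB} obtained estimates of logarithmic type for coefficients known near the boundary. Recent work includes reconstruction formulas from the full DN map \cite{KNV} and stability for the initial-to-final-state map \cite{CZ}.

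More is known when the potential does not depend on time. In a waveguide, H\"older stability from the DN map was proved in \cite{BKS}. A single measurement is enough if the initial state is suitably nondegenerate, see \cite{BP} for bounded domains and \cite{KPS} for waveguides. In these two papers the unknown and the measurement depend on the same number of variables. In our problem the unknown depends on four variables and the measurement on three.

The closest work in this respect is that of Feizmohammadi and Kian \cite{FK}. They proved uniqueness for a time-dependent potential in the wave equation from the response to one universal source, built as an infinite sum of thinner and thinner wave packets. We borrow this idea from them. We know of no earlier single measurement result for general time-dependent Schr\"odinger potentials, and of no H\"older estimate for such potentials from partial Neumann data.

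\subsection{Main results and outline}
We call $S$ \emph{admissible} if there is a constant $C_S$ such that
\begin{equation}\label{H}
\mu\|\varphi\|_{L^2(\omega)}\le C_S\left(\|(\Delta_{x'}+\mu^2)\varphi\|_{L^2(\omega)}+\|\partial_\nu\varphi\|_{L^2(S)}\right)
\end{equation}
for all $\mu\ge1$ and $\varphi\in H^2(\omega)\cap H^1_0(\omega)$. By Lemma \ref{lem-rellich}, this holds whenever
\begin{equation}\label{mult}
S\supset\{x'\in\partial\omega;\ (x'-x_0')\cdot\nu(x')>0\}\quad\mbox{for some } x_0'\in\R^2 .
\end{equation}
Thus $\partial\omega$ is always admissible, and so is any arc longer than a half circle when $\omega$ is a disk. Our main result is the following.

\begin{theorem}\label{thm1}
There is a continuous function $g_*$ on $\overline\Sigma$, supported in $[0,T]\times[0,1]\times\partial\omega$ and depending only on $T$ and $\omega$, with the following property. Let $S$ be admissible and let $\|V_n\|_{W^{2,\infty}(Q)}\le M$, $n=1,2$. Then \eqref{ibvp} with $(V,g)=(V_n,g_*)$ has a unique solution $u_n^*\in Z$, and
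\[
\|V_2-V_1\|_{L^\infty(Q')}\le C\,\|V_2-V_1\|_{W^{2,\infty}(Q)}^{1-\kappa}\,\|\partial_\nu u_1^*-\partial_\nu u_2^*\|_{L^2(\Sigma_S)}^{\kappa},\qquad \kappa=\frac1{1092},
\]
where $C$ depends only on $T$, $\omega$, $S$ and $M$.
\end{theorem}

If all smooth data are available, then Lipschitz potentials are allowed and the exponent improves. Put $\mathscr D=C_0^\infty((0,T)\times(0,1)\times\R^2)$ and
\[
\delta_S(V_1,V_2)=\sup\left\{\|\partial_\nu u_1-\partial_\nu u_2\|_{L^2(\Sigma_S)};\ G\in\mathscr D,\ \|G\|_{H^2(0,T;H^2(\Omega))}\le1\right\},
\]
where $u_n$ solves \eqref{ibvp} with $(V,g)=(V_n,G_{|\Sigma})$.

\begin{theorem}\label{thm2}
Let $S$ be admissible and let $\|V_n\|_{W^{1,\infty}(Q)}\le M$, $n=1,2$. Then, with $C$ depending only on $T$, $\omega$, $S$ and $M$,
\[
\|V_2-V_1\|_{L^\infty(Q')}\le C\,\|V_2-V_1\|_{W^{1,\infty}(Q)}^{143/144}\ \delta_S(V_1,V_2)^{1/144}.
\]
\end{theorem}

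By definition $\delta_S(V_1,V_2)\le\|\Lambda_{V_2}-\Lambda_{V_1}\|$, and the right hand side does not change when both potentials are translated in $x_1$. So, for potentials in a bounded subset of $W^{2,\infty}(0,T;W^{2,\infty}(\Omega))$, Theorem \ref{thm2} replaces \eqref{cks} by
\[
\|V_2-V_1\|_{L^\infty(Q)}\le C\|\Lambda_{V_2}-\Lambda_{V_1}\|^{1/144}.
\]
This needs no periodicity and no agreement of the potentials on $\Sigma$ or at $t=0,T$. It uses neither nonzero initial states nor the final state.

In the periodic setting of \cite{CKS}, both exponents tend to $1$ as the smoothness increases. The datum $g_*$ stays the same.

\begin{corollary}\label{cor}
Let $S$ be admissible, let $s\ge2$ be an integer, and let $\|V_n\|_{W^{s,\infty}(Q)}\le M$, $n=1,2$. If $V_2-V_1$ is $1$-periodic in $x_1$, then, with $C$ depending only on $T$, $\omega$, $S$, $M$ and $s$,
\[
\|V_2-V_1\|_{L^\infty(Q)}\le C\min\left(\|\partial_\nu u_1^*-\partial_\nu u_2^*\|_{L^2(\Sigma_S)}^{\frac{s}{s+2182}},\ \delta_S(V_1,V_2)^{\frac{s}{s+143}}\right).
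\]
\end{corollary}

For uniqueness, no condition on $S$ is needed if $\omega$ is strictly convex, that is, convex with no segment in its boundary.

\begin{theorem}\label{thm3}
Let $\omega$ be strictly convex, let $S\subset\partial\omega$ be any nonempty open set, and let $V_1,V_2\in W^{2,\infty}(Q)$. If $\partial_\nu u_1^*=\partial_\nu u_2^*$ on $\Sigma_S$, then $V_1=V_2$ in $Q'$.
\end{theorem}

The numerical constants in our exponents are not optimized. The next statement shows, however, that $g_*$ cannot be replaced by a test function, and that $1/s$ is the right order for the distance to $1$ of the exponents in Corollary \ref{cor}.

\begin{proposition}\label{pr-opt}
{\rm(i)} For each $G\in\mathscr D$ there is a nonzero complex valued $V\in C_0^\infty(Q')$ such that the potentials $V$ and $0$ give the same Neumann data on $\Sigma$ for $g=G_{|\Sigma}$.

{\rm(ii)} Neither exponent in Corollary \ref{cor} can be replaced by a number larger than $s/(s+3/8)$.
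\end{proposition}

The proofs use fast wave packets. Such a packet crosses $\omega$ almost instantly and records a line integral of $V$ at the time it is sent, as in the high velocity method of Enss and Weder \cite{EW}. The wave scattered by $V_2-V_1$ stays in the guide, and we detect it on $S$ through \eqref{H}, following the resolvent approach to observability \cite{BZ,Mi}. Each packet in $g_*$ has its own time frequency, so that its response can be filtered out of the measurement. The frequencies grow only polynomially, which gives the H\"older rate.

Section \ref{sec-dir} treats the direct problem. Section \ref{sec-x} shows that finitely many line integrals control a Lipschitz function. In Section \ref{sec-go} we build the wave packets and the datum $g_*$. The above statements are proved in Section \ref{sec-st}.

\section{The direct problem}\label{sec-dir}

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, and $\partial_1=\partial_{x_1}$. Unless stated otherwise, the constants $C$ and those implicit in $O(\cdot)$ depend only on $T$, $\omega$ and $M$, and on $C_S$ when \eqref{H} is assumed.

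Let $A=-\Delta$ be the Dirichlet Laplacian in $L^2(\Omega)$. Its domain is $D(A)=H^2(\Omega)\cap H_0^1(\Omega)$, and its graph norm is equivalent to the $H^2(\Omega)$ norm \cite[Lemma 2.2]{CKS}. For $f\in D(A)$ we have $\|\nabla f\|^2\le\|f\|\|\Delta f\|$. The trace inequality $\|\nabla f\|^2_{L^2(\partial\Omega)}\le C\|\nabla f\|\|f\|_{H^2(\Omega)}$ therefore gives
\begin{equation}\label{trace}
\|\partial_\nu f\|_{L^2(\partial\Omega)}\le C\|f\|^{1/4}\|f\|_{H^2(\Omega)}^{3/4},\qquad f\in D(A).
\end{equation}
We need energy estimates, uniform in $\lambda\ge0$, for the operator
\[
P_\lambda=P-\lambda^2=e^{i\lambda^2t}Pe^{-i\lambda^2t}.
\]

\begin{lemma}\label{lem-dir}
Let $m\in\{1,2\}$ and $\|V\|_{W^{m,\infty}(Q)}\le M$. Let $F\in H^m(0,T;L^2(\Omega))$ vanish near $t=0$. Then the problem
\[
(P_\lambda+V)w=F\ \mbox{in } Q,\qquad w(0,\cdot)=0,\qquad w_{|\Sigma}=0
\]
has a unique solution in $Z$. It belongs to $C^m([0,T];L^2(\Omega))\cap C^{m-1}([0,T];D(A))$ and satisfies
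\begin{align}
\|\partial_t^kw(t)\|&\le C\sum_{l\le k}\int_0^t\|\partial_t^lF(s)\|\,ds,&& k\le m,\label{e1}\\
\|\partial_t^kw(t)\|_{H^2(\Omega)}&\le C\left(\|\partial_t^{k+1}w(t)\|+(1+\lambda^2)\|\partial_t^kw(t)\|+\|\partial_t^k(F-Vw)(t)\|\right),&& k<m.\label{e2}
\end{align}
If moreover $\partial_1F\in L^2(Q)$, then
\begin{equation}\label{e3}
\|\partial_1w(t)\|\le C\int_0^t\left(\|F(s)\|+\|\partial_1F(s)\|\right)ds .
\end{equation}
\end{lemma}

\begin{proof}
Put $KF(t)=i\int_0^te^{-is(A-\lambda^2)}F(t-s)\,ds$ and $|F|_k(t)=\sum_{l\le k}\|\partial_t^lF(t)\|$. The operator $K$ commutes with $\partial_t$ on functions vanishing near $t=0$. Hence, for $k\le m$,
\[
|KF|_k(t)\le\int_0^t|F|_k(s)\,ds,\qquad |VF|_k\le C|F|_k .
\]
So the series $w=\sum_{r\ge0}(-KV)^rKF$ converges in $C^m([0,T];L^2(\Omega))$, and $|w|_k(t)\le e^{CT}\int_0^t|F|_k$. This is \eqref{e1}. Since $K$ also commutes with $\partial_1$, the same argument gives \eqref{e3}.

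For $k<m$ we have $\partial_t^kw=K\partial_t^k(F-Vw)$, with $\partial_t^k(F-Vw)\in H^1(0,T;L^2(\Omega))$. The Duhamel integral of such a source is a strong solution \cite[Proposition 4.1.6]{CH}. Thus $\partial_t^kw\in C([0,T];D(A))$ and $P_\lambda\partial_t^kw=\partial_t^k(F-Vw)$, which gives the equation and \eqref{e2}. Finally, a solution in $Z$ with $F=0$ satisfies $\frac{d}{dt}\|w\|^2\le2M\|w\|^2$, so it vanishes.
\end{proof}

Take $\lambda=0$ and $F=-(P+V)G$, with $V\in W^{1,\infty}(Q)$ and $G\in\mathscr D$. Then $u=G+w$ is the unique solution in $Z$ to \eqref{ibvp} with $g=G_{|\Sigma}$, and
\begin{equation}\label{wp}
\|u\|_Z\le C\|G\|_{H^2(0,T;H^2(\Omega))}.
\end{equation}
In particular $\delta_S(V_1,V_2)$ is finite. We end this section with a classical multiplier computation.

\begin{lemma}\label{lem-rellich}
Condition \eqref{mult} implies \eqref{H}.
\end{lemma}

\begin{proof}
Put $F=(\Delta_{x'}+\mu^2)\varphi$ and $X=x'-x_0'$. In two dimensions Rellich's identity reads
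\[
\mu^2\|\varphi\|^2_{L^2(\omega)}=\frac12\int_{\partial\omega}(X\cdot\nu)|\partial_\nu\varphi|^2-\Re\int_\omega F\,X\cdot\nabla\overline\varphi .
\]
The boundary term is at most $C\|\partial_\nu\varphi\|_{L^2(S)}^2$, with $C$ depending on $x_0'$. For $\mu\ge1$, Green's formula gives $\|\nabla\varphi\|_{L^2(\omega)}\le\mu\|\varphi\|_{L^2(\omega)}+\|F\|_{L^2(\omega)}$. Young's inequality then yields \eqref{H}.
\end{proof}

\section{X-ray analysis in the cross section}\label{sec-x}

In this section we choose, for each small $h$, the $O(h^{-4})$ line integrals which the wave packets will measure.

\subsection{Chords}
Let $d$ be the signed distance to $\partial\omega$, negative in $\omega$. It is $1$-Lipschitz. Fix $h_0>0$ so small that
\begin{equation}\label{h0}
8h_0\le\min(1,T),\qquad h_0(1+\operatorname{diam}\omega)\le1,
\end{equation}
and that $\{|d|<4h_0\}$ is a tubular neighborhood of $\partial\omega$. In this neighborhood $d$ is $C^2$ and $\nabla d(x')$ is the normal at the boundary point nearest to $x'$ \cite[\S14.6]{GT}. The parameter $h$ always ranges over the powers of $2$ lying in $(0,h_0]$.

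For $\theta\in\mathbb S^1$ and $p\in\R$, let $\ell(\sigma)=p\theta^\perp+\sigma\theta$, $\sigma\in\R$, where $\theta^\perp$ is $\theta$ rotated by $\pi/2$. An \emph{$h$-chord} $c$ consists of such a line and of numbers $\sigma_0<\sigma_1<\sigma_2<\sigma_3$ such that
\begin{itemize}
\item $d\circ\ell$ decreases from $h$ to $-h$ on $[\sigma_0,\sigma_1]$;
\item $d\circ\ell\le-h$ on $[\sigma_1,\sigma_2]$;
\item $d\circ\ell$ increases from $-h$ to $h$ on $[\sigma_2,\sigma_3]$.
\end{itemize}
We attach to $c$ the length $b(c)=(\sigma_1-\sigma_0)+(\sigma_3-\sigma_2)\ge4h$ and the rectangle
\[
\mathcal R_c=\{p'\theta^\perp+\sigma\theta;\ p\le p'<p+h,\ \sigma_1\le\sigma\le\sigma_2\}\subset\omega .
\]
We call $p\in h\Z$ \emph{exceptional} if it lies within distance $h$ of a critical value of the function $x'\mapsto x'\cdot\theta^\perp$ on $\partial\omega$. Let $\mathcal C(h,\theta)$ be the set of all $h$-chords with direction $\theta$ and with $p\in h\Z$ not exceptional.

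\begin{lemma}\label{lem-chord}
The rectangles $\mathcal R_c$, $c\in\mathcal C(h,\theta)$, are disjoint, and they cover $\omega$ up to a set of area $O(h^{1/2})$. Moreover
\begin{equation}\label{sumb}
4h\,\#\mathcal C(h,\theta)\le\sum_{c\in\mathcal C(h,\theta)}b(c)\le C .
\end{equation}
\end{lemma}

\begin{proof}
Cut $\partial\omega$ into $O(h^{-1/2})$ arcs of length at most $h^{1/2}$. On an arc containing a critical point, $x'\cdot\theta^\perp$ varies by $O(h)$, because $\partial\omega$ is $C^2$. So there are $O(h^{-1/2})$ exceptional values of $p$.

Let $p$ be not exceptional. Then $(d\circ\ell)'(\sigma)\neq0$ whenever $|d(\ell(\sigma))|\le h$. Otherwise $\theta$ would be tangent to $\partial\omega$ at the point nearest to $\ell(\sigma)$, giving a critical value within distance $h$ of $p$. Hence $\{|d\circ\ell|\le h\}$ is a finite union of disjoint intervals, on each of which $d\circ\ell$ runs monotonically between $h$ and $-h$. As $d\circ\ell\to+\infty$ at both ends of the line, these intervals pair up into $h$-chords. The middle parts of these chords partition $\{d\circ\ell\le-h\}$.

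It follows that the rectangles are disjoint. They also cover each point of $\{d\le-2h\}$ which is outside the strips $\{p\le x'\cdot\theta^\perp<p+h\}$ with $p$ exceptional. The rest of $\omega$ has area $O(h)+O(h^{1/2})$.

Finally, consider the rectangles of width $h$ built in the same way on $[\sigma_0,\sigma_1]$ and $[\sigma_2,\sigma_3]$. They are disjoint and lie in $\{|d|\le2h\}$, whose area is $O(h)$. This gives \eqref{sumb}.
\end{proof}

\subsection{A discrete X-ray estimate}
Let $\Theta_h=\{(\cos kh,\sin kh);\ k\in\Z,\ 0\le kh\le2\pi\}$. A \emph{probe} of size $h$ is a triple $\pp=(t_0,y,c)$ with
\[
t_0\in h\Z\cap[h,T-h],\qquad y\in h\Z\cap[2h,1-2h],\qquad c\in\bigcup_{\theta\in\Theta_h}\mathcal C(h,\theta).
\]
By \eqref{sumb}, the set $\mathcal P_h$ of these probes satisfies
\begin{equation}\label{card}
\#\mathcal P_h\le C_1h^{-4}
\end{equation}
for some integer $C_1\ge1$ depending only on $T$ and $\omega$. For $q\in W^{1,\infty}(Q)$ we put
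\[
I_\pp q=\int_{\sigma_1}^{\sigma_2}q(t_0,y,\ell(\sigma))\,d\sigma .
\]

\begin{proposition}\label{pr-x}
Let $\|q\|_{W^{1,\infty}(Q)}\le E$ and $\eta\ge0$. Assume that $|I_\pp q|\le\eta+Eb(c)$ for all $\pp=(t_0,y,c)\in\mathcal P_h$. Then
\[
\|q\|_{L^\infty(Q')}^3\le CE^2\left(\eta+Eh^{1/2}\right).
\]
\end{proposition}

\begin{proof}
By homogeneity we may take $E=1$. Put $\varepsilon=\eta+h^{1/2}$. Fix $t_0$ and $y$ in the above grids, and let $f$ be $q(t_0,y,\cdot)$ extended by zero outside $\omega$.

Let $\theta\in\Theta_h$ and $r\in\R$. When $x'\in\mathcal R_c$ is projected onto the line of $c$, the value of $f(x')e^{-irx'\cdot\theta^\perp}$ changes by $O(h+h|r|)$. So Lemma \ref{lem-chord} gives
\[
\widehat f(r\theta^\perp)=\int_\omega f(x')e^{-irx'\cdot\theta^\perp}dx'=h\sum_{c\in\mathcal C(h,\theta)}e^{-irp}\,I_{(t_0,y,c)}q+O(h^{1/2}+h|r|),
\]
where $p$ is the offset of $c$. By \eqref{sumb} this is $O(\varepsilon+h|r|)$. Every $\xi\in\R^2$ is within distance $h|\xi|$ of $|\xi|\theta^\perp$ for some $\theta\in\Theta_h$, and $|\nabla\widehat f|\le C$. Therefore
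\[
|\widehat f(\xi)|\le C(\varepsilon+h|\xi|),\qquad\xi\in\R^2 .
\]

Put $\rho=\varepsilon^{1/3}$, so that $\rho\ge h^{1/2}$. If $\rho>h_0$, then $\|q\|_{L^\infty(Q')}\le1\le\rho/h_0$ and we are done. Otherwise let $\phi_\rho=\rho^{-2}\phi(\cdot/\rho)$ be a smooth mollifier supported in the disk of radius $\rho$. If $d(x')\le-\rho$, Fourier inversion yields
\[
|f(x')|\le C\rho+|f*\phi_\rho(x')|\le C\left(\rho+\rho^{-2}\varepsilon+\rho^{-3}h\right)\le C\rho,
\]
since $h/\rho\le h^{1/2}\le\varepsilon$. Every point of $Q'$ is joined to such a point $(t_0,y,x')$ by a path in $Q'$ of length $O(\rho)$. Hence $\|q\|_{L^\infty(Q')}\le C\rho$.
\end{proof}

\section{Geometric optics solutions}\label{sec-go}

In this section $m\in\{1,2\}$ and $\|V_n\|_{W^{m,\infty}(Q)}\le M$ for $n=1,2$. We write
\[
q=V_2-V_1,\qquad E=\|q\|_{W^{m,\infty}(Q)} .
\]

\subsection{Building wave packets}
Fix a real function $\alpha\in C_0^\infty(\{x\in\R^3;\ |x|<1\})$ with $\int\alpha^2=1$. Let $\pp=(t_0,y,c)\in\mathcal P_h$, write $b=b(c)$, and let
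\[
\lambda\ge h^{-4}.
\]
The center of the packet is $X(t)=\big(y,\ell(\sigma_0+2\lambda(t-t_0))\big)$. It reaches $(y,\ell(\sigma_k))$ at time $t_k=t_0+(\sigma_k-\sigma_0)/(2\lambda)$. By \eqref{h0},
\begin{equation}\label{times}
t_3-t_0\le\frac C\lambda,\qquad (t_1-t_0)+(t_3-t_2)=\frac b{2\lambda},\qquad t_3+h^3\le t_0+h^2<T .
\end{equation}
For $(t,x)\in\overline Q$ we define
\[
a(t,x)=\mathbf 1_{[t_0,t_3]}(t)\,h^{-3/2}\alpha\Big(\frac{x-X(t)}h\Big),\qquad B=e^{i\lambda\theta\cdot x'}a,\qquad G=e^{-i\lambda^2t}B .
\]
The points $X(t_0)$ and $X(t_3)$ are at distance $h$ from $\Omega$. So $a(t,\cdot)$ vanishes on $\overline\Omega$ for $t$ near $t_0$ and near $t_3$, and $G$ is the restriction to $\overline Q$ of an element of $\mathscr D$. We have $\|a(t)\|\le1$ for all $t$. For $t\in[t_1,t_2]$, the function $a(t,\cdot)$ has compact support in $\Omega$ and $\|a(t)\|=1$. Since $\partial_ta+2\lambda\theta\cdot\nabla_{x'}a=0$, we get
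\begin{equation}\label{PB}
P_\lambda B=-e^{i\lambda\theta\cdot x'}\Delta a,\qquad\|P_\lambda B(t)\|\le Ch^{-2}.
\end{equation}

In $L^2(\Omega)$, each space derivative of $a$ costs a factor $O(1/h)$ and each time derivative a factor $O(\lambda/h)$. For $G$ these factors are $O(\lambda)$ and $O(\lambda^2)$. As $t_3-t_0\le C/\lambda$, it follows that
\begin{equation}\label{G}
\|G\|_Z\le C\lambda^{3/2},\qquad\|G\|_{H^2(0,T;H^2(\Omega))}\le C\lambda^{11/2}.
\end{equation}

Let $u_n$ solve \eqref{ibvp} with $(V,g)=(V_n,G_{|\Sigma})$, and put
\[
W=W_{\pp,\lambda}=e^{i\lambda^2t}(u_1-u_2).
\]
For a Hilbert space $H$, we denote by $\mathscr C(H)$ the space of $f\in C^1([0,T];H)$ such that $f(0)=f'(0)=0$ and
\[
[f]=\sup_{t\neq t'}\frac{\|f'(t)-f'(t')\|_H}{|t-t'|^{1/4}}<\infty .
\]

\begin{lemma}\label{lem-W}
We have $\|u_n\|_Z\le C\lambda^{3/2}$ and $\|W(t_1)\|\le CEb/\lambda$. For $t\in[t_0,t_0+h^2]$,
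\begin{align}
\|W(t)\|+h\|\partial_1W(t)\|+h\lambda^{-1}\|\partial_tW(t)\|&\le CE\lambda^{-1},\label{W1}\\
\|(P_\lambda W-qB)(t)\|&\le CEh^{-2}\lambda^{-1}.\label{W2}
\end{align}
If $m=2$, then $\partial_\nu W\in\mathscr C(L^2(\partial\Omega))$ and
\begin{equation}\label{W3}
[\partial_\nu W]\le CE\lambda^{7/4}h^{-13/4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $u_n=e^{-i\lambda^2t}(B+R_n)$. Then $R_n$ has zero initial and boundary data, and
\[
(P_\lambda+V_n)R_n=e^{i\lambda\theta\cdot x'}(\Delta a-V_na).
\]
This source is supported in $t\in[t_0,t_3]$, and its phase depends neither on $t$ nor on $x_1$. By Lemma \ref{lem-dir}, $R_n$ vanishes for $t\le t_0$, and for $t\in[0,T]$ and $k\le m$,
\begin{equation}\label{R}
\|\partial_t^kR_n(t)\|\le Ch^{-2}\lambda^{-1}(\lambda/h)^k,\qquad\|\partial_1R_n(t)\|\le Ch^{-3}\lambda^{-1}.
\end{equation}
With \eqref{e2} this gives $\|e^{-i\lambda^2t}R_n\|_Z\le C\lambda h^{-2}\le C\lambda^{3/2}$. The bound on $u_n$ now follows from \eqref{G}.

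The function $W=R_1-R_2$ satisfies
\begin{equation}\label{eqW}
(P_\lambda+V_1)W=q(B+R_2).
\end{equation}
The right hand side vanishes for $t\le t_0$ and is $O(E)$ in $L^2(\Omega)$ at all times. Hence $\|W(t_1)\|\le CE(t_1-t_0)\le CEb/\lambda$. Next, \eqref{e1}, \eqref{e3} and \eqref{R} give, for $t\in[t_0,T]$ and $k\le m$,
\begin{equation}\label{Wall}
(h/\lambda)^k\|\partial_t^kW(t)\|+h\|\partial_1W(t)\|\le\frac{CE}\lambda\Big(1+\frac{t-t_0}{h^2}\Big).
\end{equation}
This proves \eqref{W1}. Then \eqref{W2} follows from \eqref{R} and \eqref{eqW}.

Let $m=2$. From \eqref{Wall} and \eqref{e2} we obtain, on all of $[0,T]$,
\[
\|\partial_t^2W(t)\|\le CE\lambda h^{-4},\qquad\|\partial_tW(t)\|_{H^2(\Omega)}\le CE\lambda^2h^{-3}.
\]
Applying \eqref{trace} to $\partial_tW(t)-\partial_tW(t')$ gives $[\partial_\nu W]\le CE(\lambda h^{-4})^{1/4}(\lambda^2h^{-3})^{3/4}$, which is \eqref{W3}.
\end{proof}

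\subsection{From Neumann data to line integrals}
We prove two bounds. The first uses the Neumann data where the packet leaves $\Omega$. The second holds even if the packet never meets $\Sigma_S$.

\begin{proposition}\label{pr-line}
We have
\begin{equation}\label{exit}
|I_\pp q|\le2\lambda\Big|\int_{t_2}^{t_3}\!\!\int_{\partial\Omega}\partial_\nu W\,\overline B\Big|+CEb .
\end{equation}
If $S$ is admissible, then also
\begin{equation}\label{obs}
|I_\pp q|\le Ch^{-3/2}\|\partial_\nu W\|_{L^2(\Sigma_S)}+CEb .
\end{equation}
\end{proposition}

\begin{proof}
We repeatedly use \eqref{times} and the inequalities $h^{-3}\lambda^{-1}\le h\le b$.

\emph{Step 1.} Put $\beta(t)=\langle W(t),B(t)\rangle$. Since $\partial_t=iP_\lambda+i\Delta+i\lambda^2$ and $W_{|\Sigma}=0$, Green's formula gives
\[
\beta'=i\langle P_\lambda W,B\rangle-i\langle W,P_\lambda B\rangle+i\int_{\partial\Omega}\partial_\nu W\,\overline B .
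\]
By \eqref{PB}, \eqref{W1} and \eqref{W2}, it follows that
\begin{equation}\label{beta}
\beta'(t)=i\int_\Omega qa^2\,dx+i\int_{\partial\Omega}\partial_\nu W\,\overline B+O(Eh),\qquad t\in[t_0,t_3].
\end{equation}
On $[t_1,t_2]$ the boundary term vanishes, and $\int_\Omega qa^2dx=q(t_0,X(t))+O(Eh)$. We integrate over this interval and use $|\beta(t_1)|\le\|W(t_1)\|\le CEb/\lambda$. This yields
\begin{equation}\label{Ib}
|I_\pp q|\le2\lambda|\beta(t_2)|+CEb .
\end{equation}
As $\beta(t_3)=0$, integrating \eqref{beta} over $[t_2,t_3]$ turns \eqref{Ib} into \eqref{exit}.

\emph{Step 2.} Let $\psi=\psi(x_1)\in C_0^\infty(y-2h,y+2h)$ take values in $[0,1]$, equal $1$ on $[y-h,y+h]$, and satisfy $|\psi^{(k)}|\le Ch^{-k}$ for $k=1,2$. Then $|\beta(t_2)|\le\|\psi W(t_2)\|$. We have $P_\lambda(\psi W)=\psi P_\lambda W-2\psi'\partial_1W-\psi''W$. So \eqref{W1} and \eqref{W2} give
\begin{equation}\label{psiW}
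\|P_\lambda(\psi W)(t)\|\le E\,\mathbf 1_{[t_0,t_3]}(t)+CEh^{-2}\lambda^{-1},\qquad t\in[t_0,t_3+h^3].
\end{equation}
Let $J=(t_3,t_3+h^3)$. The group generated by $-i(A-\lambda^2)$ is unitary, so for $t\in J$,
\[
\|\psi W(t_2)\|\le\|\psi W(t)\|+\int_{t_2}^t\|P_\lambda(\psi W)(s)\|\,ds\le\|\psi W(t)\|+\frac{CEb}\lambda .
\]
Together with \eqref{Ib} this shows that
\begin{equation}\label{Iinf}
|I_\pp q|\le2\lambda\inf_{t\in J}\|\psi W(t)\|+CEb .
\end{equation}

\emph{Step 3.} Let $\chi\in C_0^\infty(J)$ take values in $[0,1]$, equal $1$ on the middle third of $J$, and satisfy $|\chi'|\le Ch^{-3}$. Put $z=\chi\psi W$, and let $\widehat z(\tau,k,x')$ be its Fourier transform in $(t,x_1)$. For almost every $(\tau,k)$ we have $\widehat z(\tau,k,\cdot)\in H^2(\omega)\cap H^1_0(\omega)$ and
\[
\widehat{P_\lambda z}=-(\Delta_{x'}+\lambda^2-\tau-k^2)\widehat z .
\]
If $|\tau|\le\lambda^2/4$ and $|k|\le\lambda/2$, we apply \eqref{H} with $\mu^2=\lambda^2-\tau-k^2\ge\lambda^2/2$. For the other $(\tau,k)$ we use $\lambda\le4|\tau|/\lambda+2|k|$. Since $\chi\psi$ is supported in $(0,T)\times(0,1)$, Plancherel's theorem gives
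\[
\lambda\|z\|_{L^2(Q)}\le C\left(\|\partial_\nu W\|_{L^2(\Sigma_S)}+\|P_\lambda z\|_{L^2(Q)}+\lambda^{-1}\|\partial_tz\|_{L^2(Q)}+\|\partial_1z\|_{L^2(Q)}\right).
\]
By \eqref{W1} and \eqref{psiW}, for $t\in J$,
\[
\|P_\lambda z(t)\|+\lambda^{-1}\|\partial_tz(t)\|+\|\partial_1z(t)\|\le CEh^{-3}\lambda^{-1}\le CEh .
\]
As $J$ has length $h^3$, we deduce that
\[
\lambda h^{3/2}\inf_{t\in J}\|\psi W(t)\|\le C\left(\|\partial_\nu W\|_{L^2(\Sigma_S)}+Eh^{5/2}\right).
\]
Inserting this in \eqref{Iinf} proves \eqref{obs}.
\end{proof}

\subsection{Building the Dirichlet datum}
By \eqref{card}, we can label the probes in $\mathcal P_h$ by distinct integers in $[C_1h^{-4},2C_1h^{-4})$. These intervals are disjoint as $h$ runs over powers of $2$. Let $\mathcal J$ be the set of all labels. For $j\in\mathcal J$, let $\pp_j$ be the probe with label $j$ and let $h_j$ be its size. Then
\begin{equation}\label{label}
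h_j^{-4}\le j\le2C_1h_j^{-4}.
\end{equation}
Let $G_j$, $u_{n,j}$ and $W_j$ be the functions $G$, $u_n$ and $W$ associated with $\pp_j$ and with the frequency $\lambda_j=j^{24}\ge h_j^{-4}$. We define
\begin{equation}\label{gstar}
g_*=\sum_{j\in\mathcal J}j^{-45}\,{G_j}_{|\Sigma}.
\end{equation}
Since $|G_j|\le Ch_j^{-3/2}\le Cj^{3/8}$, the series converges uniformly. So $g_*$ is continuous and supported in $[0,T]\times[0,1]\times\partial\omega$, and it depends only on $T$ and $\omega$.

By Lemma \ref{lem-W} we have $\|u_{n,j}\|_Z\le Cj^{36}$. Hence $u_n^*=\sum_jj^{-45}u_{n,j}$ converges in $Z$ and solves \eqref{ibvp} with $(V,g)=(V_n,g_*)$. It is the only solution in $Z$, by Lemma \ref{lem-dir}. Moreover
\begin{equation}\label{sum}
\partial_\nu u_1^*-\partial_\nu u_2^*=\sum_{j\in\mathcal J}e^{-ij^{48}t}\,j^{-45}\partial_\nu W_j\quad\mbox{in } L^2(\Sigma).
\end{equation}

\section{Stability estimates}\label{sec-st}

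We keep the notation $q$ and $E$ of Section \ref{sec-go}.

\subsection{Auxiliary results}
The first lemma combines Propositions \ref{pr-x} and \ref{pr-line}.

\begin{lemma}\label{lem-red}
Let $S$ be admissible, let $N\ge1$ and $\gamma\ge0$. Assume that for every $h$ and every $\pp\in\mathcal P_h$ there is $\lambda\ge h^{-4}$ such that
\[
\|\partial_\nu W_{\pp,\lambda}\|_{L^2(\Sigma_S)}\le C_2h^2\left(h^{-N}\gamma+E\right).
\]
Then $\|q\|_{L^\infty(Q')}\le CE^{1-\frac1{6N}}\gamma^{\frac1{6N}}$, where $C$ also depends on $N$ and $C_2$.
\end{lemma}

\begin{proof}
We may assume $E>0$. By \eqref{obs}, $|I_\pp q|\le Ch^{1/2}(h^{-N}\gamma+E)+CEb(c)$ for all $\pp\in\mathcal P_h$. Proposition \ref{pr-x}, with a multiple of $E$ in place of $E$, gives
\[
\|q\|^3_{L^\infty(Q')}\le CE^2h^{1/2}\left(h^{-N}\gamma+E\right)
\]
for every $h$. If $\gamma=0$, let $h\to0$. If $0<\gamma/E\le h_0^N$, choose $h$ with $h\le(\gamma/E)^{1/N}<2h$. If $\gamma/E>h_0^N$, the claim follows from $\|q\|_{L^\infty(Q')}\le E$.
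\end{proof}

The second lemma extracts one term from a sum such as \eqref{sum}. Its filter only looks at the past, so no data beyond time $T$ is needed.

\begin{lemma}\label{lem-filter}
Let $f_k\in\mathscr C(H)$, $k\ge1$, satisfy $\sum_k[f_k]\le L$, and let $f(t)=\sum_ke^{-ik^{48}t}f_k(t)$. Then, with $C$ depending only on $T$,
\[
\|f_j\|_{L^2(0,T;H)}\le C\left(\|f\|_{L^2(0,T;H)}+Lj^{-115/2}\right),\qquad j\ge1 .
\]
\end{lemma}

\begin{proof}
Extend all functions by zero to $t<0$. This does not change $[f_k]$. We have $\|f_k(t)\|_H+\|f_k'(t)\|_H\le C[f_k]$, so the series defining $f$ converges uniformly.

Fix $\phi\in C_0^\infty(0,1)$ with $\int\phi(s)\,ds=1$ and $\int s\phi(s)\,ds=0$. Put $r=j^{46}$ and $\zeta_k=(j^{48}-k^{48})/r$. For $t\in[0,T]$ define
\begin{align*}
\Phi(t)&=\int_0^1\phi(s)e^{ij^{48}(t-s/r)}f(t-s/r)\,ds\\
&=\sum_ke^{ir\zeta_kt}\int_0^1\phi(s)e^{-is\zeta_k}f_k(t-s/r)\,ds .
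\end{align*}
The first expression shows that $\|\Phi\|_{L^2(0,T;H)}\le C\|f\|_{L^2(0,T;H)}$. In the second we insert Taylor's formula
\[
f_k(t-s/r)=f_k(t)-\frac srf_k'(t)+O\big([f_k]r^{-5/4}\big).
\]
For $k=j$, the first two terms contribute exactly $f_j(t)$. For $k\ne j$ we have $|j^{48}-k^{48}|\ge j^{47}$, so $|\zeta_k|\ge j$. The Fourier transforms of $\phi$ and $s\phi$ decay rapidly, so the first two terms then contribute $O([f_k]j^{-58})$. Since $r^{-5/4}=j^{-115/2}$, summing over $k$ gives $\|\Phi(t)-f_j(t)\|_H\le CLj^{-115/2}$.
\end{proof}

We apply this to \eqref{sum}, with $m=2$ and $H=L^2((0,1)\times S)$. We take $f_k=k^{-45}\partial_\nu W_k$ for $k\in\mathcal J$, and $f_k=0$ otherwise. By \eqref{W3} and \eqref{label},
\[
[f_k]\le CEk^{-45}k^{42}k^{13/16}\le CEk^{-2}.
\]
So we may take $L=CE$. For every open set $S\subset\partial\omega$, admissible or not, we obtain
\begin{equation}\label{sep}
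\|\partial_\nu W_j\|_{L^2(\Sigma_S)}\le C\left(j^{45}\|\partial_\nu u_1^*-\partial_\nu u_2^*\|_{L^2(\Sigma_S)}+Ej^{-25/2}\right),\qquad j\in\mathcal J .
\end{equation}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor}}
For Theorem \ref{thm1}, take $m=2$, let $g_*$ be given by \eqref{gstar}, and put $\gamma=\|\partial_\nu u_1^*-\partial_\nu u_2^*\|_{L^2(\Sigma_S)}$. Let $\pp\in\mathcal P_h$ have label $j$. By \eqref{label} and \eqref{sep},
\[
\|\partial_\nu W_{\pp,\lambda_j}\|_{L^2(\Sigma_S)}\le C\left(h^{-180}\gamma+Eh^{50}\right).
\]
Thus Lemma \ref{lem-red} applies with $N=182$. Since $6N=1092$, Theorem \ref{thm1} is proved.

For Theorem \ref{thm2}, take $m=1$, $\gamma=\delta_S(V_1,V_2)$ and $\lambda=h^{-4}$. By \eqref{G} and the definition of $\delta_S$,
\[
\|\partial_\nu W_{\pp,\lambda}\|_{L^2(\Sigma_S)}\le C\lambda^{11/2}\gamma=Ch^{-22}\gamma .
\]
Thus Lemma \ref{lem-red} applies with $N=24$. Since $6N=144$, Theorem \ref{thm2} is proved.

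Under the assumptions of Corollary \ref{cor}, put $\varepsilon=\|q\|_{L^\infty(Q)}=\|q\|_{L^\infty(Q')}$. Periodicity and the Gagliardo--Nirenberg inequality on $Q'$ give $E\le C\varepsilon^{1-m/s}$, where $C$ now also depends on $s$. In both cases above we have shown that $\varepsilon^{6N}\le CE^{6N-1}\gamma$. Hence
\[
\varepsilon^{1+m(6N-1)/s}\le C\gamma .
\]
The number $m(6N-1)$ equals $2182$ in the first case and $143$ in the second. \qed

\subsection{Proof of Theorem \ref{thm3}}
We use the support theorem of Boman and Quinto \cite{BQ}, with constant weight. It reads as follows. \emph{Let $f\in L^1(\R^2)$ have compact support, and let $\mathcal O$ be an open, connected and unbounded subset of the space $\mathbb S^1\times\R$ of oriented lines. If the integral of $f$ vanishes on every line of $\mathcal O$, then $f=0$ almost everywhere on the union of these lines.}

Take $m=2$ and fix $(t_*,y_*)\in(0,T)\times(0,1)$. Let $f$ be $q(t_*,y_*,\cdot)$ extended by zero outside $\omega$. Let $\ell_*$ be a line meeting both $\omega$ and $S$. By convexity it crosses $\partial\omega$ at exactly two points, and does so transversally. We orient it so that it leaves $\omega$ at a point of $S$, and we call $(\theta_*,p_*)$ its parameters.

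As $h\to0$, choose grid parameters $(t_0,y,\theta,p)$ tending to $(t_*,y_*,\theta_*,p_*)$. The only critical values of $x'\cdot\theta^\perp$ on $\partial\omega$ are its minimum and its maximum. As $\ell_*$ meets $\omega$, it follows that $p$ is not exceptional for small $h$. Since $\{d\le-h\}$ is convex, the line $(\theta,p)$ then carries exactly one $h$-chord $c$. Let $j$ be the label of the probe $(t_0,y,c)$.

The function $d\circ\ell_*$ vanishes only at the entry and exit points, and it is negative between them. So the two outer parts of $c$ shrink to these points as $h\to0$. Consequently $b(c)\to0$ and $I_{\pp_j}q\to\int_{\ell_*}f$. Moreover, for small $h$ and $t\in[t_2,t_3]$, the trace of $B(t)$ on $\partial\Omega$ is supported in $(0,1)\times S$.

A ball of radius $h$ meets $\partial\Omega$ in a set of area $O(h^2)$. Hence $\|B\|_{L^2(\Sigma)}^2\le Ch^{-1}\lambda_j^{-1}$. The two measurements agree on $\Sigma_S$, so \eqref{exit}, \eqref{label} and \eqref{sep} give
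\[
|I_{\pp_j}q|\le C\lambda_j^{1/2}h^{-1/2}Ej^{-25/2}+CEb(c)\le CE\left(j^{-3/8}+b(c)\right)\longrightarrow0 .
\]
Thus $\int_{\ell_*}f=0$.

It follows that $f$ has zero integral on each line of the set $\mathcal O_0$ of lines which meet $S$ or miss $\overline\omega$. This set is open. This is clear at lines which miss $\overline\omega$ or cross $S$ transversally. A line tangent at a point of $S$ meets $\overline\omega$ only at that point, by strict convexity, so nearby lines can meet $\partial\omega$ only inside $S$.

Fix a point of $S$, and let $\mathcal O$ be the component of $\mathcal O_0$ containing all lines through this point. It also contains the outward translates of the tangent line there, so it is unbounded. Its lines cover $\R^2$, and the support theorem gives $f=0$ almost everywhere. Since $q$ is continuous and $(t_*,y_*)$ is arbitrary, $q=0$ in $Q'$. \qed

\subsection{Proof of Proposition \ref{pr-opt}}
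(i) Let $u$ solve \eqref{ibvp} with $(V,g)=(0,G_{|\Sigma})$. Applying Lemma \ref{lem-dir} to the time derivatives of $PG$ shows that $u\in C^\infty([0,T];H^2(\Omega))$. As $\Delta\partial_t^ku=-i\partial_t^{k+1}u$ for all $k$, interior elliptic regularity gives $u\in C^\infty(Q)$.

If $u$ vanishes in $Q'$, then any nonzero $V\in C_0^\infty(Q')$ will do. Otherwise choose a nonzero $\varphi\in C_0^\infty(Q')$ with $|\varphi|<|u|$ on its support. Put $V=-P\varphi/(u+\varphi)$ on this support and $V=0$ elsewhere. Then $V\in C_0^\infty(Q')$ and $(P+V)(u+\varphi)=0$. The function $u+\varphi$ has the same initial, Dirichlet and Neumann data as $u$. Finally $V\neq0$, because $P\varphi=0$ would force $\varphi=0$.

(ii) Fix $x_*\in(0,1)\times\omega$ and nonzero functions $\zeta\in C_0^\infty(0,T)$ and $\varphi\in C_0^\infty(\R^3)$. For large $r$ put $V_1=0$ and
\[
V_2(t,x)=r^{-s}\zeta(t)\sum_{k\in\Z}\varphi\big(r(x-x_*-(k,0,0))\big).
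\]
After multiplying $\varphi$ by a small constant, we have $\|V_2\|_{W^{s,\infty}(Q)}\le M$ for all large $r$. The norm $\|V_2\|_{L^\infty(Q)}$ is a fixed positive multiple of $r^{-s}$.

Let $u_1,u_2\in Z$ be the corresponding solutions to \eqref{ibvp}, with the same $g$. Then $w=u_1-u_2$ satisfies $(P+V_2)w=V_2u_1$, with zero initial and boundary data. We use the embedding $H^2\subset L^\infty$ in each cell $(k,k+1)\times\omega$. With constants independent of $r$, this gives
\[
\|V_2u_1\|_{L^2(Q)}\le Cr^{-s-3/2}\|u_1\|_Z,\qquad\mbox{while}\qquad\|V_2u_1\|_{H^1(0,T;L^2(\Omega))}\le Cr^{-s}\|u_1\|_Z .
\]
By Lemma \ref{lem-dir}, $\|w(t)\|$ obeys the first bound and $\|w(t)\|_{H^2(\Omega)}$ obeys the second. So \eqref{trace} yields
\[
\|\partial_\nu w\|_{L^2(\Sigma)}\le Cr^{-s-3/8}\|u_1\|_Z .
\]
The function $u_1$ does not depend on $r$. In view of \eqref{wp}, both $\|\partial_\nu u_1^*-\partial_\nu u_2^*\|_{L^2(\Sigma_S)}$ and $\delta_S(V_1,V_2)$ are therefore $O(r^{-s-3/8})$. Letting $r\to\infty$, we see that a H\"older estimate with exponent $\kappa'$ requires $\kappa'(s+3/8)\le s$. \qed

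\end{document}
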